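# The Stationary Structure of Sznajd Complex Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Sznajd complex networks are geographical networks whose links follow a Sznajd rule, with a contrarian feedback applied with probability $q$. Their null magnetization and their densely connected patches have been known from simulations. The present article derives their stationary structure. On every underlying graph of bounded degree with $m$ links, the magnetization has exponential tails uniformly in $m$, and local statistics are within $O(1/m)$ of an explicit coalescent model. For Poisson nodes with $k\to\infty$ potential neighbors, the network is locally a geographical threshold graph with a random link density. This density has limiting variance $\theta/(1+4\theta)$, where $\theta=\lim \ln(1/q)/k$. Patches therefore survive exactly when $q$ is exponentially small in $k$. The link correlation function, the degree variance and the hierarchical measurements are also obtained.

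## 1 Introduction

The Sznajd model [1] describes opinions that spread outward from a group of agreeing individuals. Left alone, such dynamics tends to consensus. A feedback that opposes the current majority can keep both opinions alive.

Costa [2] turned this mechanism into a network model by letting the opinions be the presence and absence of links between nearby nodes. His simulations showed a magnetization close to zero and patches of highly connected nodes, which he characterized by hierarchical measurements. These networks were later used as a substrate for opinion dynamics [3] and as a test for community detection [4]. A different link dynamics, based on local majorities, was studied in [5]. To my knowledge, no analytical description of the stationary Sznajd network has been given.

The current article provides one, with three main results.

1. On any underlying graph, the global feedback can be replaced locally by independent noise, with an explicit error (Theorem 1).
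2. In the geographical model of large degree, link correlations have a closed form that determines when patches exist and how far they extend (Theorem 2).
3. In the same limit, the nodes carry weights such that two nearby nodes are linked when their weights have a positive sum (Theorem 3). This yields the degrees and the hierarchical measurements (Corollary 4).

Several tools come from earlier work. Backward lineages are the usual duality of voter models [6, 7]. Theorem 1 combines Stein's comparison of generators [8, 9] with a perturbed test function [10]. Logarithmic correlations in the plane are familiar from the Wright–Malécot formula [11, 12] and from voter clustering [13]. Here they are obtained from the Dirichlet and Thomson principles [14] and an interpolation kernel of the kind used in [15]. Threshold graphs were studied as static models in [16, 17]. What is new is the solution of the feedback model, including the emergence of the threshold rule from its dynamics.

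Section 2 recalls the hierarchical measurements and Section 3 defines the model. Section 4 treats first its global and then its individual features.

## 2 Hierarchical Measurements of Network Topology

Fix a reference node $o$. Its *ring* $d$ is the set of nodes whose shortest path to $o$ has $d$ links [2, 18]. Let $n_d$ be the number of nodes in this ring and $e_d$ the number of links inside it. The *hierarchical degree* $h_d$ is the number of links between rings $d$ and $d+1$.

The other four measurements of [2] are ratios of these counts:

- the clustering coefficient $cc_d=2e_d/(n_d(n_d-1))$;
- the intra-ring degree $2e_d/n_d$;
- the inter-ring degree $h_d/n_d$;
- the common degree $(h_{d-1}+2e_d+h_d)/n_d$.

## 3 The Feedback Model and Its Coalescent Counterpart

The *underlying network* $U$ is a finite simple graph with $m\ge1$ links and maximum degree $\Delta$. Each link has a state $\sigma_e=+1$ (present) or $-1$ (absent). The Sznajd network consists of the present links, and its magnetization is $M=\sum_e\sigma_e$. Write $e\sim f$ if $e$ and $f$ are distinct links sharing a node.

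One step of the dynamics of [2] has two parts.

1. **Broadcast.** A uniformly chosen link $e$ imposes its state on every $f\sim e$.
2. **Feedback.** With probability $q\in(0,1]$, a second uniformly chosen link receives the state opposite to the sign of $M$.

Any fixed rule may be used when $M=0$. Let $-s$ be the mean of the state assigned by the feedback, so that $|s|\le1$ and $sM=|M|$. We denote by $P$ any stationary law of this chain. Time averages converge to such a law from every initial condition.

The *coalescent model* $\mu$ is the stationary law of a continuous-time process without feedback. In it, each link broadcasts at rate 1 and is reset by a fair coin at rate $q$. To sample $\mu$, follow each link backward in time. Its lineage moves to an adjacent link whenever that link broadcasts, and ends when its current link is reset. Lineages that meet stay together, and each takes the value of the coin at which it ends. A single lineage is thus a random walk with symmetric rates, killed at rate $q$.

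In the *geographical model*, the nodes $z_i$ form a Poisson process of intensity $\lambda=k/\pi$ in an $L\times L$ square. The graph $U$ joins nodes at distance at most 1. The minimum separation used in [2] to improve the drawings is set to zero. We consider the regime

$$k\to\infty,\qquad q=q(k)\in(0,1]\ \text{arbitrary},\qquad L\ge (k/q)^3, \tag{1}$$

and put

$$\ell=\ln(k/q),\qquad R=\sqrt{k/q},\qquad H=\frac{k}{k+4\ell}.$$

If $\ln(1/q)/k\to\theta\in[0,\infty]$, then $H\to1/(1+4\theta)$.

The disc of radius $\rho$ about the origin is $B_\rho$, and $C$ denotes absolute constants. We use the Mecke formula [19]: the expected sum over distinct tuples of Poisson points equals the integral, against the intensity, of the expectation with those points added.

## 4 Analytical Results

### 4.1 Global Features

We begin with the effect of the feedback on an arbitrary graph.

**Theorem 1.** *For every $U$, $q$ and $P$:*

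*(a) $P(|M|\ge x)\le 6\exp\!\big(-qx/(16\Delta^2)\big)$ for all $x\ge0$.*

*(b) For every set $A$ of links, the laws of $\sigma|_A$ under $P$ and $\mu$ are within total variation distance $100\,\Delta^3|A|^2/(q^2m)$.*

*Proof.* Let $P'$ be the stationary law just after the broadcast. Draw $\sigma'$ from $P'$ and apply a feedback and then a broadcast. The result $\sigma''$ again has law $P'$. Primes on functions indicate evaluation at these states.

A broadcast preserves the mean of $M$, because $\sum_e\sum_{f\sim e}(\sigma_e-\sigma_f)=0$. Hence

$$\mathbb E[M''-M'\mid\sigma']=-q(s'+M'/m),\qquad |M''-M'|\le4\Delta. \tag{2}$$

(a) Let $a=q/(16\Delta^2)$, so that $4\Delta a\le1/4$. Taylor's formula, (2) and $e^{1/4}/2<2/3$ give

$$0=\mathbb E[\cosh aM''-\cosh aM']\le qa\,\mathbb E\big[-\sinh a|M'|+\tfrac23\cosh aM'\big].$$

Since $\sinh|x|\ge\cosh x-1$, we obtain $\mathbb E\cosh aM'\le3$. In particular $\mathbb E|M'|\le32\Delta^2/q$. By Jensen's inequality applied to the broadcast, $\cosh aM$ also has mean at most 3 under $P$. Markov's inequality gives (a).

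(b) Let $F$ take values in $[0,1]$ and depend only on $\sigma|_A$. Let $\partial_eF$ be half the difference between its values at $\sigma_e=1$ and $\sigma_e=-1$, and put $\|F\|_*=\sum_e\|\partial_eF\|_\infty$. The generator of the coalescent model is $\mathcal L=\mathcal L_B+\mathcal L_R$, where $\mathcal L_B$ describes broadcasts and $\mathcal L_R=-q\sum_e\sigma_e\partial_e$. Define

$$\Phi=\int_0^\infty(e^{t\mathcal L}F-\mu F)\,dt,\qquad G=\sum_e\partial_e\Phi,$$

so that $\mathcal L\Phi=\mu F-F$.

Let $A_t$ be the set of links occupied by the surviving lineages from $A$ after time $t$. Then $|A_t|\le|A|$ and $\mathbb E|A_t|\le|A|e^{-qt}$. Given the broadcasts and resets, $F$ at time $t$ depends only on the initial states in $A_t$. Therefore

$$\|\partial_ee^{t\mathcal L}F\|_\infty\le\tfrac12\Pr(e\in A_t),\qquad \|\partial_e\partial_fe^{t\mathcal L}F\|_\infty\le\tfrac12\Pr(e,f\in A_t).$$

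Summing and integrating,

$$\|G\|_\infty\le\frac{|A|}{2q},\qquad \|G\|_*\le\frac{|A|^2}{2q},\qquad\|\mathcal L_R\Phi\|_*\le|A|^2. \tag{3}$$

The two parts of a step give

$$P'\Phi-P\Phi=\tfrac1mP\mathcal L_B\Phi,\qquad P\Phi-P'\Phi=\tfrac1mP'(\mathcal L_R\Phi-qsG).$$

Adding these identities yields

$$\mu F-PF=(P-P')\mathcal L_R\Phi+qP'(sG). \tag{4}$$

To control the last term, expand $\mathbb E[M''G''-M'G']=0$ and use (2):

$$qP'(sG)=\mathbb E[M''(G''-G')]-\frac qm\,\mathbb E[M'G']. \tag{5}$$

From any state, a given link changes during one feedback and one broadcast with probability at most $2\Delta/m$. The mean absolute change of any function is therefore at most $4\Delta/m$ times its $\|\cdot\|_*$ seminorm. Using also $|M''|\le|M'|+4\Delta$, equations (3)–(5) give

$$|\mu F-PF|\le\frac{4\Delta|A|^2}{m}+\frac{72\Delta^3|A|^2}{q^2m}+\frac{16\Delta^2|A|}{qm}.$$

This proves (b). ∎

For fixed $\Delta$ and $q$, the order $1/m$ cannot be improved. Indeed, $P(M^2)$ is bounded by (a), while $\mu(M^2)\ge m$ because all correlations under $\mu$ are nonnegative. Some pair correlation must therefore differ by at least $(1-o(1))/m$.

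In regime (1), we have $\Delta\le k\ln L$ and $m\ge k^2L^2/7$ with probability $1-o(1)$. A disc of fixed radius contains $O(\Delta^2)$ links, and for these the bound in (b) is $O(L^{-1/3}\ln^7L)$. We may thus replace $P$ by $\mu$ in such a disc, or on any two links.

We now turn to the patches.

**Theorem 2.** *Assume (1).*

*(a) Place the origin uniformly in the square. For every fixed $\rho$,*

$$k^{-4}\sum_{f,g\subset B_\rho}\big|\mu(\sigma_f\sigma_g)-(1-H)\big|\to0\quad\text{in probability}.$$

*(b) Choose uniformly a link $g$ of $U$, then a node within distance $\rho$ of its midpoint, and then a link $f$ of $U$ at that node. Under $P$, uniformly for $1\le\rho\le q^{-1/2}$,*

$$\mathbb E\,\sigma_f\sigma_g=\frac{4\ln\big(1/(q\rho^2)\big)}{k+4\ln(1/q)}+o(1). \tag{6}$$

The proof rests on a variational principle. Put $u(f,g)=1-\mu(\sigma_f\sigma_g)$. For disjoint links $f$ and $g$, let $c(f,g)$ count the links adjacent to both. A broadcast by one of these merges the two lineages, and every other broadcast leaves them disjoint. Hence

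$$\sum_{e\sim f,\,e\not\sim g}[u(e,g)-u(f,g)]+\sum_{e\sim g,\,e\not\sim f}[u(f,e)-u(f,g)]=c(f,g)u(f,g)-2q[1-u(f,g)]. \tag{7}$$

For a fixed $g$ and a function $v$ on the links disjoint from $g$, define

$$\mathcal E(v)=\sum_{\{e,f\}:\,e\sim f}(v_e-v_f)^2,\qquad \mathcal K(v)=\frac12\sum_fc(f,g)v_f^2,\qquad\mathcal N(v)=q\sum_fv_f^2.$$

Set $\mathcal F_g(v)=\mathcal E(v)+\mathcal K(v)+\mathcal N(1-v)$. Equation (7) is the Euler–Lagrange equation of

$$\mathcal F(u)=\sum_g\mathcal F_g\big(u(\cdot,g)\big)$$

among symmetric functions on disjoint pairs. So $u$ minimizes this convex quadratic functional.

The next lemma bounds $\mathcal F_g$ from below. It has to deal with the voids that occur in a large Poisson sample.

Condition on a link $g$ at distance more than $2R$ from the boundary, and put its midpoint at the origin. The other nodes form a Poisson process. In the graph they span, let $k_i$ be the degree of $i$ and $\bar v_i$ the mean of $v$ over the links at $i$, with $\bar v_i=0$ if there are none.

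**Lemma.** *Fix a small $\varepsilon>0$ and let $\rho=\rho(k)\in[1,R]$. With probability $1-o(1)$ there are linear functionals $\Lambda_t$, $1\le t\le R$, with $\Lambda_t(1)=1$, such that for all $v$:*

*(i) $\Lambda_t(v)^2\le(1+C\varepsilon)\,[\mathcal E(v)+\mathcal K(v)]/(k^2H)$.*

*(ii) $\Lambda_R(v)^2\le C\mathcal N(v)/k^3$.*

*(iii) If $|v|\le1$, then $\Lambda_\rho(v)$ is within $C\varepsilon+C\sqrt{\mathcal E(v)/k^3}$ of the mean of $\bar v_i$ over the nodes in $B_\rho$.*

*Proof.* **Coarse graining.** Two adjacent links share exactly one node, so

$$\mathcal E(v)=\sum_ik_i\sum_{f\ni i}(v_f-\bar v_i)^2\ \ge\ \sum_{\text{links }ij}\frac{k_ik_j}{k_i+k_j}(\bar v_i-\bar v_j)^2. \tag{8}$$

Jensen's inequality also gives

$$\mathcal N(v)\ge\frac q2\sum_ik_i\bar v_i^2,\qquad \mathcal K(v)\ge\frac12\sum_{b}\ \sum_{|z_i-b|\le1}k_i\bar v_i^2, \tag{9}$$

where $b$ runs over the two ends of $g$.

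Extend the Poisson process to the plane and tile it with cells of side $\varepsilon$. Call a cell *bad* if it has fewer than $(1-\varepsilon)\lambda\varepsilon^2$ nodes. Cells are bad independently, with a probability $p\to0$. Let $\Omega$ be the set of points of $B_R$ at distance more than 3 from every bad cell. Nodes within distance 1 of $\Omega$ have $k_i\ge(1-C\varepsilon)k$.

Let $V(x)$ be the mean of $\bar v_i$ over the cell containing $x$, with $V=0$ on bad cells. Put $r=1-3\varepsilon$ and

$$W=V*\frac{2(r^2-|z|^2)_+}{\pi r^4},\qquad \mathcal I=\int_\Omega\int_{|z|\le r}[V(x+z)-V(x)]^2\,dz\,dx.$$

The kernel has integral one, and

$$\nabla W(x)=\frac4{\pi r^4}\int_{|z|\le r}z\,[V(x+z)-V(x)]\,dz.$$

Since $\int_{|z|\le r}z_1^2\,dz=\pi r^4/4$, the Cauchy–Schwarz and Jensen inequalities give

$$\int_\Omega|\nabla W|^2\le\frac{4\,\mathcal I}{\pi r^4},\qquad \int_\Omega(V-W)^2\le C\mathcal I. \tag{10}$$

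Two cells containing points at distance at most $r$ are completely joined in $U$. Applying Jensen's inequality to each such pair of cells in (8), and to each cell in (9), we find

$$\mathcal E(v)\ge(1-C\varepsilon)\frac{k\lambda^2}{4}\mathcal I\ge(1-C\varepsilon)\frac{k^3}{16\pi}\int_\Omega|\nabla W|^2,\qquad \int_\Omega W^2\le\frac{C\mathcal N(v)}{qk^2}. \tag{11}$$

Suppose that $B_2\subset\Omega$, as will be the case. Let $\bar V$ be the average of the means of $V$ over the two discs of radius $r$ about the ends of $g$. Then (9) gives

$$\mathcal K(v)\ge(1-C\varepsilon)k^2\bar V^2. \tag{12}$$

**A flow avoiding the voids.** Let $Z$ be the open 4-neighborhood of the bad cells. Let $\delta(x)$ be the diameter of the component of $Z$ containing $x$, and zero outside $Z$. Note that $\delta\ge8$ on $Z$.

If $\delta(x)>t>0$, there is a chain of $\lceil t/18\rceil$ distinct bad cells, starting within distance 4 of $x$ and with gaps of at most 8. Counting chains bounds the probability of this by $(C_\varepsilon p)^{\lceil t/18\rceil}$. Thus $\sup_x\mathbb E\,\delta(x)^4\to0$.

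Consequently, with probability $1-o(1)$,

$$\int_{1\le|x|\le R}\frac{\delta^2}{|x|^2}\le\varepsilon^2\ell,\qquad\int_{B_t}\delta^2\le\varepsilon t^2\quad(t=\rho,R), \tag{13}$$

and every component has diameter at most half its distance from the origin. For the last assertion, a violating component contains a unit disc on which $\delta(x)\ge\max(8,|x|/3)$. The expected area of all such points is $o(1)$. In particular $B_2\subset\Omega$.

Let $J_0=x/(2\pi|x|^2)$. On each component of $Z$ write $J_0=\nabla^\perp\phi$, where $\nabla^\perp$ is the rotated gradient and $\phi$ is a branch of the polar angle divided by $2\pi$. Shift $\phi$ to vanish at one point of the component, so that $|\phi|\le C\delta/|x|$ there.

Let $\zeta$ be a 1-Lipschitz function equal to 1 within distance 3 of the bad cells and to 0 outside $Z$. Define

$$J=J_0-\nabla^\perp(\zeta\phi).$$

Like $J_0$, the field $J$ has a unit source at the origin and no other divergence. It vanishes almost everywhere in $B_R\setminus\Omega$, and $|J-J_0|\le C\delta(x)/|x|$. By (13),

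$$\int_{B_R}\min(1,|x|^4)\,|J|^2\le(1+C\varepsilon)\frac{\ell}{4\pi}. \tag{14}$$

**The functionals.** Put $\chi_t=(1-|x|^2/t^2)_+$ and

$$\Lambda_t(v)=-\int W\,J\cdot\nabla\chi_t.$$

If $v=1$, then $W=1$ on $\Omega$, and so $\Lambda_t(1)=\chi_t(0)=1$.

Because $-J_0\cdot\nabla\chi_t=1/(\pi t^2)$ on $B_t$, the number $\Lambda_1(v)$ is the mean of $W$ over $B_1$. The Poincaré inequality on $B_2$ and (10) give $|\Lambda_1(v)-\bar V|\le C\sqrt{\mathcal I}$.

The function $(\chi_t-\chi_1)W$ vanishes at the origin, so integration by parts gives

$$\Lambda_t(v)-\Lambda_1(v)=\int(\chi_t-\chi_1)\,J\cdot\nabla W.$$

Here $0\le\chi_t-\chi_1\le\min(1,|x|^2)$. Combining (11), (12) and (14),

$$|\Lambda_t(v)|\le(1+C\varepsilon)\Big[\sqrt{\mathcal K(v)/k^2}+\big(C+\sqrt{4\ell}\big)\sqrt{\mathcal E(v)/k^3}\Big].$$

Since $\ell\to\infty$ and $k^{-2}+4\ell k^{-3}=1/(k^2H)$, Cauchy–Schwarz proves (i).

By (13), $\int_{B_R}|x|^2|J|^2\le CR^2$. Thus $\Lambda_R(v)^2\le CR^{-2}\int_\Omega W^2$, and (11) gives (ii).

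For (iii), replacing $J$ by $J_0$ costs at most $C\varepsilon$ by (13), and turns $\Lambda_\rho(v)$ into the mean of $W$ over $B_\rho$. Replacing $W$ by $V$ costs at most $C\varepsilon+C\sqrt{\mathcal I}$ by (10) and (13). Finally, cell populations differ from $\lambda\varepsilon^2$ by $o(\lambda)$ in mean, and the cells cut by the circle cover a fraction $O(\varepsilon)$ of the disc. With probability $1-o(1)$, passing to the mean over nodes therefore costs at most $C\varepsilon$, simultaneously for all $|v|\le1$. ∎

*Proof of Theorem 2.* Apply the Lemma to $1=\Lambda_R(v)+\Lambda_R(1-v)$. Parts (i) and (ii), with Cauchy–Schwarz, give $\mathcal F_g(v)\ge(1-C\varepsilon)k^2H$ for all $v$. Links near the boundary form a vanishing fraction, and $\varepsilon$ is arbitrary. Hence

$$\mathbb E\,\mathcal F(u)\ge(1-o(1))\,k^2H\,\mathbb E m. \tag{15}$$

For a matching upper bound, let $R_0=R/\ell$ and

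$$\psi(x)=H+(1-H)\min\Big\{1,\frac{\ln_+(|x|/2)}{\ln R_0}\Big\}.$$

Take $u^*(f,g)=\psi(z_f-z_g)$, where $z_f$ is the midpoint of $f$. We estimate $\mathcal F_g(u^*(\cdot,g))$ by the Mecke formula, enlarging the square to the plane.

There are $\lambda k^2/2$ pairs of adjacent links per unit area. Their midpoints differ by an isotropic vector $\xi$ with variance $1/8$ per coordinate, and

$$\int[\psi(x+\xi)-\psi(x)]^2dx\le\int(\xi\cdot\nabla\psi)^2,\qquad\int|\nabla\psi|^2=\frac{2\pi(1-H)^2}{\ln R_0}.$$

Moreover, $\mathbb E\sum_fc(f,g)\le2k^2$, and $u^*=H$ whenever $c>0$. There are $\lambda k/2$ links per unit area, and $\psi=1$ outside $B_{2R_0}$. The three terms of $\mathcal F_g$ therefore have total mean at most

$$\frac{k^3(1-H)^2}{8\ln R_0}+k^2H^2+2qk^2R_0^2(1-H)^2=(1+o(1))\,k^2H.$$

The equality uses $8\ln R_0\sim4\ell$, $qR_0^2=k/\ell^2$ and $k/(4\ell)=H/(1-H)$.

Put $y=u^*-u$, so that $|y|\le1$. Since $u$ is the minimizer,

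$$\mathcal F(u^*)-\mathcal F(u)=\sum_g(\mathcal E+\mathcal K+\mathcal N)\big(y(\cdot,g)\big).$$

By (15), this has mean $o(k^2H\,\mathbb Em)$. For a uniformly chosen $g$ it follows that

$$(\mathcal E+\mathcal K)\big(y(\cdot,g)\big)=o(k^2H)\quad\text{in probability}. \tag{16}$$

(a) In a fixed disc about $g$, with probability $1-o(1)$, all degrees are asymptotic to $k$ and no cell is bad. By (8) and (16), the differences $y_f-\bar y_i$ for $f\ni i$, and $\bar y_i-\bar y_j$ for linked nodes, tend to zero in mean square over the disc.

Neighboring cells are completely joined and contain of order $k$ nodes each. Chaining a bounded number of cells shows that $y$ is asymptotically constant on the disc, in mean square. The bound on $\mathcal K$ forces the constant to vanish. Since $u^*=H+o(1)$ on the disc, averaging over $g$ proves (a). Pairs that share a node are negligible.

(b) By (16) and parts (i) and (iii) of the Lemma, the mean of $y(f,g)$ tends to zero. Again $f$ meets $g$ with vanishing probability. Also $\ln_+(|z_f-z_g|/2)=\ln\rho+O(1)$ in probability. Hence

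$$\mathbb E\,\mu(\sigma_f\sigma_g)=(1-H)\Big(1-\frac{2\ln\rho}{\ell}\Big)+o(1)=\frac{4\ell-8\ln\rho}{k+4\ell}+o(1).$$

As $\ln k=o(k)$, Theorem 1 turns this into (6). The argument applies to every sequence $\rho(k)$, which gives the uniformity. ∎

When $\theta>0$, correlations thus decrease linearly in $\ln\rho$ and reach zero at the scale $q^{-1/2}$. The patches extend over all logarithmic scales below this length.

### 4.2 Individual Features

We next describe the network at the level of single nodes. For $Y\in[0,1]$, define a measure on positions $z\in\mathbb R^2$ and weights $w\in[-1,1]$ by

$$\nu_Y(dz,dw)=\frac1\pi\big[Y\,\mathbf 1_{w>0}+(1-Y)\,\mathbf 1_{w<0}\big]\,dz\,dw.$$

**Theorem 3.** *Assume (1) and $\ln(1/q)/k\to\theta\in[0,\infty]$. Place the origin uniformly in the square and fix $\rho>0$. The stationary Sznajd network can be coupled with a variable $Y\in[0,1]$ and weights $w_i\in[-1,1]$ on the nodes of $B_\rho$ so that the following hold.*

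*(a) Of the order $k^2$ links of $U$ in $B_\rho$, all but $O(k)$ (in probability) obey the rule*

$$ij\text{ is present}\iff w_i+w_j>0. \tag{17}$$

*(b) For every bounded continuous $\varphi$,*

$$\frac1k\sum_{z_i\in B_\rho}\varphi(z_i,w_i)-\int_{B_\rho\times[-1,1]}\varphi\,d\nu_Y\to0\quad\text{in probability}.$$

*(c) $\mathbb EY\to1/2$ and $\operatorname{Var}Y\to\theta/(1+4\theta)$, read as $1/4$ when $\theta=\infty$.*

*Proof.* By Theorem 1 we may work with the coalescent model, observed at time 0. Condition on $U$. We may assume that in every fixed disc the degrees are asymptotic to $k$, the nodes are equidistributed, and Theorem 2(a) holds.

Let $-T_i$ be the time of the last broadcast by a link at $i$. Let $e_i$ be that link and $s_i$ the state it broadcast. Define

$$w_i=s_ie^{-kT_i},$$

and let $Y$ be the fraction of nodes in $B_\rho$ with $s_i=1$.

(a) At the more recent of the times $-T_i$ and $-T_j$, the link $ij$ took the sign of the corresponding node. That is the node with the larger $|w|$, so this sign is $\operatorname{sgn}(w_i+w_j)$. If the times coincide, then $w_i=w_j$ and the same conclusion holds. Only a later reset can break (17), and this has probability $q/(q+k_i+k_j-1)=O(1/k)$.

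(b, c) Choose nodes $i$ and $j$ uniformly in $B_\rho$. They share at most one link. Up to $o(1)$ in total variation, $T_i$ and $T_j$ are therefore independent exponentials of rate $k$, and $e_i$ and $e_j$ are independent uniform links at $i$ and $j$.

Suppose $T_i<T_j$, and follow the lineage of $e_i$ from time $-T_i$ back to $-T_j$. Call its final position $f$. The lineage makes $O(1)$ jumps in probability. Conditioning on $T_j$ affects it only by forbidding jumps to links at $j$. Such a jump, a reset, or a contact between $f$ and $e_j$ has probability $o(1)$. Thus $f$ may be taken to be the endpoint of the unconditioned walk.

The history before $-T_j$ is independent of all this. The conditional mean of $s_is_j$ is then $\mu(\sigma_f\sigma_{e_j})$.

Given the two times and averaging over $i$ and $j$, each of $e_i$ and $e_j$ equals any given link with probability $O(k^{-2})$. The same is true of $f$, because the walk has symmetric rates. Furthermore, $f$ is independent of $e_j$ and stays at a bounded distance in probability. Theorem 2(a) now gives

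$$\mathbb E\,\Big|\,\mathbb E[s_is_j\mid i,j,T_i,T_j]-(1-H)\Big|\to0. \tag{18}$$

For bounded continuous $\varphi$, put

$$\langle\varphi\rangle=\frac1\pi\int_{B_\rho}\int_0^1\varphi(z,t)\,dt\,dz,\qquad \Sigma_\varphi=\frac1k\sum_{z_i\in B_\rho}s_i\,\varphi(z_i,|w_i|).$$

The variables $|w_i|$ are asymptotically uniform and pairwise independent. Hence $k^{-1}\sum_i\varphi(z_i,|w_i|)\to\langle\varphi\rangle$ in mean square. By (18),

$$\mathbb E\,\Sigma_\varphi\Sigma_{\varphi'}=(1-H)\langle\varphi\rangle\langle\varphi'\rangle+o(1).$$

Since $2Y-1=\Sigma_1/\langle1\rangle+o(1)$, it follows that

$$\mathbb E\big[\Sigma_\varphi-(2Y-1)\langle\varphi\rangle\big]^2\to0,\qquad\mathbb E(2Y-1)^2=1-H+o(1).$$

Splitting a test function into its even and odd parts in $w$ proves (b). The symmetry of $\mu$ under reversal of all signs gives $\mathbb EY=1/2$, and (c) follows. ∎

Under $\nu_Y$, two weights have a positive sum with probability $Y$. So $Y$ is the local fraction of present links, and three regimes emerge.

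- If $\theta=0$, which includes every fixed $q$, then $Y\to1/2$. There are no patches.
- If $0<\theta<\infty$, the local density remains random, with the variance given in (c).
- If $\theta=\infty$, a typical disc is almost full or almost empty, each with probability $1/2$.

Now let $o$ be a uniformly chosen node, and let $X$ be the fraction of its underlying links that are present. With positions measured from $o$, define

$$S_1=\{|z|\le1,\ w>-w_o\},\qquad S_2=\{|z|\le2\}\setminus S_1,\qquad S_d=\{d-1<|z|\le d\}\quad(d\ge3).$$

Let $I_{d,d'}$ be the $\nu_Y\otimes\nu_Y$ measure of the pairs in $S_d\times S_{d'}$ with $|z-z'|\le1$ and $w+w'>0$.

**Corollary 4.** *Make the assumptions of Theorem 3.*

*(a) Asymptotically, given $Y$, the variable $X$ is uniform on $[Y,1]$ with probability $Y$ and uniform on $[0,Y]$ otherwise. In particular,*

$$\operatorname{Var}X\to\frac14-\frac1{6(1+4\theta)}. \tag{19}$$

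*(b) Fix $d\ge1$ and $\eta>0$. On the event $Y\ge\eta$, with errors in probability,*

$$n_d=k\,\nu_Y(S_d)+o(k),\qquad e_d=\tfrac12k^2I_{d,d}+o(k^2),\qquad h_d=k^2I_{d,d+1}+o(k^2).$$

*Proof.* Choose $o$ by first placing the origin uniformly and then picking a node in $B_1$. This changes its law by $o(1)$ in total variation, because almost all unit discs contain $(1+o(1))k$ nodes. Apply Theorem 3 with $\rho=d+3$. Then $w_o$ is drawn from the weight distribution of $\nu_Y$, and only $O(1)$ links at $o$ violate (17).

(a) Up to $o(1)$, we have $X=Y+(1-Y)w_o$ if $w_o>0$, and $X=Y(1+w_o)$ otherwise. This is the stated law. It gives $\mathbb E[X\mid Y]=Y$ and $\mathbb E[X(1-X)\mid Y]=\frac23Y(1-Y)$, and (19) follows from Theorem 3(c).

(b) Ring 1 agrees with $S_1$ up to $o(k)$ nodes. Every node within $j$ steps of $o$ has $|z|\le j$. We show that for $2\le j\le d+1$ the converse holds for all but $o(k)$ nodes.

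Call a node *strong* if $w>1-\varepsilon$. Suppose that all but $o(k)$ strong nodes in $|z|\le j$ are within $j$ steps of $o$. This is true for $j=1$ when $w_o>-1+\varepsilon$.

A node with $|z|\le j+1-\varepsilon$ and $w>-1+\varepsilon$ has of order $k$ such strong nodes within unit distance, because $Y\ge\eta$. Rule (17) links it to all of them. There are only $O(k)$ exceptional links, so only $O(1)$ such nodes can lose all these connections. Letting $\varepsilon\to0$ completes the induction.

The rings therefore agree with the sets $S_j$ up to $o(k)$ nodes. The counts follow from Theorem 3(a, b), since the boundaries of the relevant sets have measure zero. ∎

The corollary determines all six measurements of Section 2. For example, to leading order,

$$n_1=Xk,\qquad n_2=(4-X)k,\qquad n_d=(2d-1)k\quad(d\ge3).$$

The common degree is $Yk$ for every fixed $d\ge3$, which gives a plateau of the kind reported in [2].

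Two uniform points of the unit disc are within unit distance with probability $\kappa=1-3\sqrt3/(4\pi)$ [20]. Two neighbors of $o$ fail rule (17) exactly when both have $|w|<w_o$ and the weight of larger modulus is negative. Hence

$$cc_1=\kappa\left[1-\frac{(1-Y)\max(w_o,0)^2}{X^2}\right]+o(1).$$

For $\theta=0$, the normalized degree $X$ is asymptotically uniform on $[0,1]$, and the mean clustering coefficient tends to $\kappa\,(2\ln2-\tfrac12)$.

By (19), the coefficient of variation of the degree has a limit between $1/\sqrt3$ and 1 for every $\theta$. The degree regularity noted in [2] thus holds in the sense that there are no hubs. The degrees do not concentrate around their mean.

## 5 Conclusions

The contrarian feedback of the Sznajd network has two separate effects. Globally, it holds the number of present links within a bounded distance of $m/2$. Locally, it acts as unbiased noise. In the geographical model of large degree, the order of the most recent broadcasts then produces a threshold graph. The single parameter $\theta=\lim\ln(1/q)/k$ fixes the contrast between patches and the dispersion of the degrees.

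Theorem 1 holds for every finite underlying graph. The closed formulas are limits as $k\to\infty$, and they carry no error bound for the network sizes simulated in [2]. They also leave open the ring structure inside almost empty patches, and at depths that grow with the network.

For $\theta=0$ and $\theta=\infty$ the limit law of $Y$ is completely determined. For intermediate $\theta$, only its mean and variance have been obtained. By analogy with [13], it is natural to conjecture that $Y$ converges to a Wright–Fisher diffusion started at $1/2$ and observed at time $\ln(1+4\theta)$, which has these two moments.
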